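\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Prob}[1]{\mathrm{Pr}\left[#1\right]}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{The Giant Component of Geometric Inhomogeneous Random Graphs via a Union Bound}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{The Giant Component of GIRGs via a Union Bound}

\authorrunning{Claude}
\Copyright{Claude}

\ccsdesc[500]{Theory of computation~Random network models}
\keywords{geometric inhomogeneous random graphs, giant component, union bound}

\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
  We consider threshold \emph{geometric inhomogeneous random graphs}
  (GIRGs) with $n$ expected vertices and power-law exponent
  $\tau \in (2, 3)$.  Bl\"asius, Friedrich, Katzmann, Ruff, and Zeif
  proved that such a graph has a \emph{giant} component, i.e., one of
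  linear size, except with probability
  $\exp(-\Omega(n^{(3 - \tau)/2}))$.

  We give a proof of this theorem that takes about one page and covers
  every dimension and every average degree.  It consists of a union
  bound over sets of dyadic cells and the summation of geometric
  series.  To construct the giant, all we need to know about the random
  vertex set is the probability that a fixed region contains no heavy
  vertex.  We also recover the large components inside small subcubes
  of the ground space and show that they are part of the giant.
\end{abstract}

\section{Introduction}

In a \emph{geometric inhomogeneous random graph} (GIRG), every vertex
has a random position and a random weight, and edges join vertices that
are close relative to the product of their weights~\cite{bkl-girg-19}.
The model generalises \emph{hyperbolic random graphs}
(HRGs)~\cite{kpk-h-10}.  Like many real networks, its graphs have
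power-law degrees, many triangles, and short paths, which has made it a
common setting for the average-case analysis of algorithms.

Such an analysis often starts from the fact that there is a
\emph{giant component}, one that holds a constant fraction of the
vertices.  For power-law exponents $\tau \in (2, 3)$, this was first
shown for HRGs~\cite{bfm-giant-15, fm-giant-18} and is also known for
GIRGs~\cite{bkl-ad-16}.  Looking for a more accessible argument,
Bl\"asius, Friedrich, Katzmann, Ruff, and Zeif~\cite{bfkrz-giant-23}
proved that a threshold GIRG with $n$ expected vertices has a giant
with probability $1 - \exp(-\Omega(n^{(3 - \tau)/2}))$.  Their proof
has four steps.  It shows that a vertex has a constant chance of
reaching the clique of the heaviest vertices along a path of increasing
weights.  It then divides the ground space into cells and, using a
second grid, connects the vertices of at least polylogarithmic weight
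within a cell.  Next, it controls how far the paths drift and combines
this with Markov's inequality to get one independent trial per cell.
A Chernoff bound finishes the argument.

Jorritsma, Komj\'athy, and Mitsche~\cite{jkm-csd-23, jkm-ld-25} study
large deviations of the giant in a much wider class of models.  For
threshold GIRGs, the exponent of $n$ that they identify for the lower
tail is $\max\{(3 - \tau)/2, (d - 1)/d\}$, where $d$ is the dimension,
and they treat every size below the typical fraction of the giant.
These results are stronger than the theorem considered here, and their
proofs are considerably more involved.  They use two renormalisation
schemes, a law of large numbers, and large deviations for
Erd\H{o}s--R\'enyi graphs.

In this paper, we prove the theorem of Bl\"asius et al.\ with a union
bound.  We subdivide the ground space dyadically and call a cell a
\emph{hole} if it lacks a vertex that is heavy for a cell of its size.
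If the holes cover at most half of the space, there is a giant.  To see
that they do, we simply sum over all sets of cells that could be the
holes of one level.  The proof needs no clique of heavy vertices, no
control over the drift of paths, no independent trials, and no Chernoff
bound for such trials.

The geometric half of the argument is not new.  Climbing through a tree
of nested boxes is the starting point of the diameter bounds of
M\"uller and Staps~\cite{ms-k-19} for HRGs and of Benjert, Lakis,
Lengler, and Ravi~\cite{bllr-d-26} for threshold GIRGs.  Our
Lemma~\ref{lem:paths} is a version of the canonical box paths
in~\cite{bllr-d-26}, and it plays the role of the layer paths
in~\cite{bfkrz-giant-23}.  Removing cubes at all scales while keeping
positive volume is the idea behind fat fractal
percolation~\cite{bbcjm-ffp-12}, and Hirsch~\cite{h-sfg-17} has used
fractal percolation to study a related graph model.  A union bound over
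subsets is a textbook way of counting empty bins.  Our contribution is
the volume budget in Lemma~\ref{lem:holes}, with which these
ingredients alone give the full probability bound.

Section~\ref{sec:preliminaries} defines the model.
Section~\ref{sec:existence} contains the proof, followed by its
consequences for variants of the model and for induced subgraphs.

\section{Preliminaries}
\label{sec:preliminaries}

\subparagraph{Geometric Inhomogeneous Random Graphs.}

We use the model and the notation of~\cite{bfkrz-giant-23}.  Fix
constants $d \in \mathbb N$, $\tau \in (2, 3)$, and $\lambda > 0$.  The
constants hidden in asymptotic notation depend only on these three.
The \emph{ground space} is $\mathbb B^d = [0, 1]^d$, and $\dist$ is the
distance in the maximum norm.  The vertex set $V$ of a \emph{threshold
  GIRG} $G \sim \mathcal G(n, \mathbb B^d, \tau, \lambda)$ is a Poisson
point process of intensity $n$ on $\mathbb B^d$.  The vertices carry
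independent \emph{weights} with $\Prob{w_v \ge w} = w^{-(\tau - 1)}$
for $w \ge 1$.  Distinct vertices $u$ and $v$ form an edge exactly if
\begin{equation}
  \label{eq:edge}
  \dist(u, v)^d \le \frac{\lambda w_u w_v}{n}.
\end{equation}
Almost surely $V$ is finite and all weights are different, so we can
speak of \emph{the} heaviest vertex of any region that contains a
vertex.

\subparagraph{GIRG Variants.}

Three modifications of this definition are common.  One may measure
distances on the torus $\mathbb T^d$.  One may choose a
\emph{temperature} $T \in (0, 1)$ and join $u$ and $v$ with probability
$\min\{1, (\lambda w_u w_v / (n \dist(u, v)^d))^{1/T}\}$.  And one may
place exactly $n$ vertices independently and uniformly.  We return to
these in Corollary~\ref{cor:variants}.

\subparagraph{Poisson Point Process.}

For a region $R \subseteq \mathbb B^d$ and $w \ge 1$, the number of
vertices in $R$ with weight at least $w$ is Poisson distributed with
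mean $n w^{-(\tau - 1)} \vol(R)$.  Hence
\begin{equation}
  \label{eq:void}
  \Prob{R \text{ contains no vertex of weight at least } w}
  = \exp\bigl(-n w^{-(\tau - 1)} \vol(R)\bigr).
\end{equation}

\section{Existence of a Giant Component}
\label{sec:existence}

For $\ell \ge 0$, partition the ground space into
$k_\ell = 2^{d\ell}$ cubes of side length $2^{-\ell}$, the
\emph{cells} of \emph{level}~$\ell$.  (Almost surely, no vertex lies on
the boundary of a cell.)  A cell of level $\ell \ge 1$ is contained in
one cell of level $\ell - 1$, its \emph{parent}.  A cell of level
$\ell$ is a \emph{hole} if it contains no vertex of weight at least
\begin{equation*}
  h_\ell = \sqrt{\frac{2^d n}{\lambda k_\ell}}.
\end{equation*}

We descend to a level $L$ that has $\Theta(n)$ cells.
Section~\ref{sec:paths} shows that every cell of this level that lies
in no hole contributes a vertex to one common component.
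Section~\ref{sec:holes} bounds the volume of the holes on each level,
and Section~\ref{sec:giant} adds up these bounds.

\subsection{Paths Through Nested Cells}
\label{sec:paths}

The weight $h_\ell$ is chosen such that two vertices of this weight are
adjacent whenever they share a cell of level $\ell - 1$.  This gives
the following deterministic statement.

\begin{lemma}
  \label{lem:paths}
  If the holes of levels $0, \dots, L$ together cover a volume of at
  most $1/2$, then the component of the heaviest vertex of $G$ has at
  least $k_L / 2$ vertices.
\end{lemma}
\begin{proof}
  Let $C$ be a cell of level $\ell \ge 1$ that is not a hole.  Let $u$
  be the heaviest vertex of $C$ and let $v$ be the heaviest vertex of
  its parent.  Both lie in the parent and $w_v \ge w_u \ge h_\ell$, so
  \begin{equation*}
    \dist(u, v)^d \le \frac{2^d}{k_\ell} = \frac{\lambda h_\ell^2}{n}
    \le \frac{\lambda w_u w_v}{n}.
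  \end{equation*}
  Thus $u$ and $v$ are equal or adjacent.

  By assumption, at least $k_L / 2$ cells of level $L$ lie in no hole
  of level at most $L$.  Start in such a cell and repeatedly move to
  the parent until reaching $\mathbb B^d$.  The heaviest vertices of
  the visited cells connect a vertex of the starting cell to the
  heaviest vertex of $G$.  As the starting cells are disjoint, this
  yields at least $k_L / 2$ different vertices.
\end{proof}

\subsection{A Union Bound for Each Level}
\label{sec:holes}

Let $m_\ell = n h_\ell^{-(\tau - 1)}$.  For $h_\ell \ge 1$, this is the
expected number of vertices with weight at least $h_\ell$.  We grant
the holes of level $\ell$ a volume of $(k_\ell + t) / m_\ell$.  Here
$k_\ell$ pays for the number of ways to choose the holes, and $t$ pays
for the failure probability we aim for.

\begin{lemma}
  \label{lem:holes}
  Let $t \ge 0$ and let $L$ be a level with $h_L \ge 1$.  With
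  probability at least $1 - 3e^{-t}$, for all $\ell \le L$, the holes
  of level $\ell$ have total volume at most $(k_\ell + t) / m_\ell$.
\end{lemma}
\begin{proof}
  Fix $\ell \le L$ and a set of cells of level $\ell$ whose union $R$
  has volume more than $(k_\ell + t) / m_\ell$.  As
  $h_\ell \ge h_L \ge 1$, Equation~\eqref{eq:void} shows that these
  cells are all holes with probability
  $e^{-m_\ell \vol(R)} \le e^{-k_\ell - t}$.  There are at most
  $2^{k_\ell}$ such sets on level $\ell$.  Since the $k_\ell$ are
  distinct positive integers, the statement fails with probability at
  most
  \begin{equation*}
    \sum_{\ell = 0}^{L} 2^{k_\ell} e^{-k_\ell - t}
    \le e^{-t} \sum_{k \ge 1} \left(\frac{2}{e}\right)^k
    = \frac{2}{e - 2}\, e^{-t} \le 3e^{-t}. \qedhere
  \end{equation*}
\end{proof}

\subsection{The Holes Cover at Most Half of the Space}
\label{sec:giant}

Both parts of the budget are geometric sequences in $\ell$.  The terms
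$t / m_\ell$ decrease, so their sum is governed by level $0$.  This
lets us choose $t$ of order $m_0 \in \Theta(n^{(3 - \tau)/2})$.  The
terms $k_\ell / m_\ell$ increase because $\tau < 3$, so their sum is
governed by level $L$.  This lets us choose $k_L$ of order $n$.

\begin{theorem}
  \label{thm:giant}
  With probability $1 - \exp(-\Omega(n^{(3 - \tau)/2}))$, a threshold
  GIRG $G \sim \mathcal G(n, \mathbb B^d, \tau, \lambda)$ has a
  component of size $\Theta(n)$, namely that of its heaviest vertex.
\end{theorem}
\begin{proof}
  Write $\zeta = (3 - \tau)/2 \in (0, 1)$ and
  $a = (\lambda / 2^d)^{1 - \zeta}$.  As $\tau - 1 = 2(1 - \zeta)$, we
  have $m_\ell = a n^\zeta k_\ell^{1 - \zeta}$.  Let
  $\delta \in (0, \lambda / 2^d]$ be a constant to be fixed below and
  let $n \ge 1/\delta$.  Set $t = (\delta n)^\zeta$ and let $L$ be the
  largest level with $k_L \le \delta n$.  Then $h_L \ge 1$ and
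  $k_L > \delta n / 2^d$.

  By Lemma~\ref{lem:holes}, with probability at least $1 - 3e^{-t}$,
  the holes of levels $0, \dots, L$ cover a volume of at most
  \begin{equation*}
    \sum_{\ell = 0}^{L} \frac{k_\ell + t}{m_\ell}
    = \frac{1}{a n^\zeta}
    \left( \sum_{\ell = 0}^{L} k_\ell^{\zeta}
      + t \sum_{\ell = 0}^{L} k_\ell^{-(1 - \zeta)} \right)
    \le \frac{\delta^\zeta}{a}
    \left( \frac{1}{1 - 2^{-d\zeta}}
      + \frac{1}{1 - 2^{-d(1 - \zeta)}} \right),
  \end{equation*}
  where we use that the largest terms of the two geometric sums are
  $k_L^\zeta \le (\delta n)^\zeta$ and $1$.  Fix $\delta$ so small that
  the right-hand side, which does not depend on $n$, is at most $1/2$.
  By Lemma~\ref{lem:paths}, the component of the heaviest vertex then
  has more than $\delta n / 2^{d + 1}$ vertices with probability at
  least $1 - 3\exp(-(\delta n)^\zeta)$.

  For the upper bound on its size, note that $|V|$ is Poisson
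  distributed with mean $n$, and so
  $\Prob{|V| \ge 2n} \le \mathbb E[2^{|V|}] / 4^n = (e/4)^n$.
\end{proof}

This completes the proof of the main theorem.  It carries over to the
variants from Section~\ref{sec:preliminaries}.

\begin{corollary}
  \label{cor:variants}
  Theorem~\ref{thm:giant} remains true on the torus, at any temperature
  $T \in (0, 1)$, with exactly $n$ vertices, and under any combination
  of these changes.
\end{corollary}
\begin{proof}
  The first two changes keep every edge given by~\eqref{eq:edge}.  With
  exactly $n$ vertices, the upper bound on the size is trivial, and the
  probability in~\eqref{eq:void} becomes
  $(1 - w^{-(\tau - 1)} \vol(R))^n \le \exp(-n w^{-(\tau - 1)}
  \vol(R))$.  This inequality is all that Lemma~\ref{lem:holes} uses.
\end{proof}

Bl\"asius et al.~\cite{bfkrz-giant-23} deduce by rescaling that a
subcube of the ground space induces a graph with a large component.
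For small subcubes, they leave open whether this component is attached
to the giant.  Since Theorem~\ref{thm:giant} names a vertex of the
large component, we can add this to their corollary.

\begin{corollary}
  \label{cor:subcube}
  Let $G \sim \mathcal G(n, \mathbb B^d, \tau, \lambda)$ and let
  $Q \subseteq \mathbb B^d$ be a fixed axis-parallel cube of volume
  $f / n$, where $f = f(n) \to \infty$.  With probability
  $1 - \exp(-\Omega(f^{(3 - \tau)/2}))$, the subgraph induced by the
  vertices in $Q$ has a component of size $\Theta(f)$ that is contained
  in a component of $G$ of size $\Theta(n)$.
\end{corollary}
\begin{proof}
  Rescaling $Q$ to $\mathbb B^d$ gives a Poisson point process of
  intensity $f$ with unchanged weights.  It multiplies $\dist(u, v)^d$
  by $n / f$ and so replaces $n$ by $f$ in~\eqref{eq:edge}.  The
  induced subgraph therefore has distribution
  $\mathcal G(f, \mathbb B^d, \tau, \lambda)$.  We apply
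  Theorem~\ref{thm:giant} to it and to $G$, noting that $f \le n$.  It
  remains to connect the heaviest vertex of $Q$ to that of $G$.

  Choose axis-parallel cubes
  $Q = Q_0 \subset Q_1 \subset \dots \subset Q_r = \mathbb B^d$ whose
  side length doubles in each step, except that it may grow by less in
  the last one.  For $i < r$, the cube $Q_i$ has volume $f_i / n$ with
  $f_i = 2^{di} f$.  Let $a$ and $\zeta$ be as in the proof of
  Theorem~\ref{thm:giant}.  For large $f$, Equation~\eqref{eq:void}
  shows that $Q_i$ contains a vertex of weight at least
  $\sqrt{2^d f_i / \lambda}$, except with probability
  $\exp(-a f_i^\zeta)$.  If it does, the heaviest vertices $u$ of $Q_i$
  and $v$ of $Q_{i + 1}$ satisfy
  $\dist(u, v)^d \le 2^d f_i / n \le \lambda w_u w_v / n$, so they are
  equal or adjacent.  The claim follows since
  $\sum_{i \ge 0} \exp(-a 2^{di\zeta} f^\zeta) \le
  \exp(-\Omega(f^\zeta))$.
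\end{proof}

\section{Conclusion}

The giant of a threshold GIRG comes from two observations.  Outside of
the holes, the heaviest vertices of nested cells lead to the heaviest
vertex of the graph.  And on every level we use, there are so many more
heavy vertices than cells that we can afford a union bound over all
sets of cells.  The exponent $(3 - \tau)/2$ is determined by the
coarsest level, and the linear size by the finest.

By the results of Jorritsma, Komj\'athy, and
Mitsche~\cite{jkm-csd-23, jkm-ld-25}, this exponent is best possible
for $d = 1$.  Our argument does not reach the larger exponent
$(d - 1)/d$ for $d \ge 2$, as the whole ground space is a hole with
probability $\exp(-\Theta(n^{(3 - \tau)/2}))$.  It would be interesting
to know whether adding the edges between neighbouring cells of one
level leads to a similarly short proof of that bound.

\begin{thebibliography}{99}

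\bibitem{bllr-d-26}
Z.~Benjert, K.~Lakis, J.~Lengler, and R.~R. Ravi.
\newblock The diameter of (threshold) geometric inhomogeneous random graphs.
\newblock In \emph{STACS 2026}, LIPIcs 364, article 11, 2026.
\newblock arXiv:2510.12543.

\bibitem{bfkrz-giant-23}
T.~Bl\"asius, T.~Friedrich, M.~Katzmann, J.~Ruff, and Z.~Zeif.
\newblock On the giant component of geometric inhomogeneous random graphs.
\newblock In \emph{ESA 2023}, LIPIcs 274, pages 20:1--20:13, 2023.
\newblock arXiv:2306.09506.

\bibitem{bfm-giant-15}
M.~Bode, N.~Fountoulakis, and T.~M\"uller.
\newblock On the largest component of a hyperbolic model of complex networks.
\newblock \emph{Electronic Journal of Combinatorics}, 22(3):P3.24, 2015.

\bibitem{bkl-ad-16}
K.~Bringmann, R.~Keusch, and J.~Lengler.
\newblock Average distance in a general class of scale-free networks with
  underlying geometry.
\newblock arXiv:1602.05712, 2016.

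\bibitem{bkl-girg-19}
K.~Bringmann, R.~Keusch, and J.~Lengler.
\newblock Geometric inhomogeneous random graphs.
\newblock \emph{Theoretical Computer Science}, 760:35--54, 2019.

\bibitem{bbcjm-ffp-12}
E.~I. Broman, T.~van~de Brug, F.~Camia, M.~Joosten, and R.~Meester.
\newblock Fat fractal percolation and $k$-fractal percolation.
\newblock arXiv:1111.6834, 2011.

\bibitem{fm-giant-18}
N.~Fountoulakis and T.~M\"uller.
\newblock Law of large numbers for the largest component in a hyperbolic model
  of complex networks.
\newblock \emph{Annals of Applied Probability}, 28(1):607--650, 2018.

\bibitem{h-sfg-17}
C.~Hirsch.
\newblock From heavy-tailed Boolean models to scale-free Gilbert graphs.
\newblock arXiv:1411.6824, 2014.

\bibitem{jkm-csd-23}
J.~Jorritsma, J.~Komj\'athy, and D.~Mitsche.
\newblock Cluster-size decay in supercritical kernel-based spatial random graphs.
\newblock arXiv:2303.00724, 2023.

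\bibitem{jkm-ld-25}
J.~Jorritsma, J.~Komj\'athy, and D.~Mitsche.
\newblock Large deviations of the giant in supercritical kernel-based spatial
  random graphs.
\newblock \emph{Probability Theory and Related Fields}, 2025.
\newblock doi:10.1007/s00440-025-01417-1, arXiv:2404.02984.

\bibitem{kpk-h-10}
D.~Krioukov, F.~Papadopoulos, M.~Kitsak, A.~Vahdat, and M.~Bogu\~n\'a.
\newblock Hyperbolic geometry of complex networks.
\newblock \emph{Physical Review E}, 82:036106, 2010.

\bibitem{ms-k-19}
T.~M\"uller and M.~Staps.
\newblock The diameter of KPKVB random graphs.
\newblock \emph{Advances in Applied Probability}, 51(2):358--377, 2019.

\end{thebibliography}

\end{document}
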